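\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\def\x{\mathbf x}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\mfS{\mathfrak S}
\def\g{\mathfrak g}
\def\bo{\mathfrak b}
\def\cO{\mathcal O}
\def\cN{\mathcal N}
\def\cR{\mathcal R}
\def\KL{K\!L}
\def\LK{L\!K}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\proof{\noindent{\it Proof.}\ }
\def\QED{\hfill QED\medskip}

\begin{document}

\title{\bf Hankel Hyperpfaffians, Schubert Polynomials and
Kazhdan-Lusztig bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
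Lascoux expanded the Pfaffian with entries $(a_i-a_j)h_{i+j}$ in the
Kazhdan-Lusztig bases of shape $[2^n]$. We extend his theorem to every
partition, and prove that the coefficients are nonnegative sums of Schubert
polynomials. This rests on an exact condition on the flags under which all
Kazhdan-Lusztig immanants of flagged Jacobi-Trudi matrices are Schubert
positive.
\end{abstract}

Let $\mu$ be a partition of $m$ with $n$ parts. Take indeterminates
$a_1,\dots,a_m$ and integers $0\le u_1\le\dots\le u_m$. For
$I\subset\{1,\dots,m\}$, write $u(I)=\sum_{i\in I}u_i$, and let $\Delta(a_I)$
be the product of the $a_{i'}-a_i$ over all $i<i'$ in $I$.

Given $n$ sequences $\eta^{(1)},\dots,\eta^{(n)}$, define the
\emph{Hankel hyperpfaffian of shape $\mu$} to be
$$ \Pf_\mu=\sum \sgn(I_1,\dots,I_n)\prod_{j=1}^n
   \Delta(a_{I_j})\,\eta^{(j)}_{u(I_j)}\, . $$
The sum is over the ordered set partitions of $\{1,\dots,m\}$ with
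$|I_j|=\mu_j$, and the sign is that of the concatenation of the increasing
lists $I_j$. When $\mu=[k^n]$, with $k$ even, and the sequences coincide, this
is $n!$ times a hyperpfaffian of order $k$ of the kind studied in \cite{IZ}.
The case $k=2$, $u_i=i-1$ gives the Hankel Pfaffian, which Lascoux \cite{La}
proved to be diagonal in a pair of adjoint Kazhdan-Lusztig bases.

Theorem \ref{th:main} gives such an expansion for all $\mu$ and $u$, hence for
every irreducible representation of the symmetric group. It also shows that,
once a product of Vandermonde factors is removed, the coefficients are
nonnegative sums of Schubert polynomials. The identity itself comes from the
inversion formula of Kazhdan and Lusztig. It has antecedents in other bases
\cite{LaPf} and, for rectangular shapes, in \cite{FLL,Brown}. The main point
is the positivity.

Haiman \cite{Hai} and Rhoades and Skandera \cite{RS} proved that
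Kazhdan-Lusztig immanants of Jacobi-Trudi matrices are Schur positive, and
this accounts for rectangular shapes. For the subfamily of Temperley-Lieb
immanants, Nguyen and Pylyavskyy \cite{NP} found a counting rule. The other
shapes lead to \emph{flagged} matrices $[h_{u_i-v_j}(x_1,\dots,x_{f_j})]$ with
repeated columns. For flagged matrices, Paten and Woodruff \cite{PW} proved
that Temperley-Lieb immanants are key positive when the $v_j$ are distinct.
Theorem \ref{th:h} treats all Kazhdan-Lusztig immanants, allows repetitions,
and gives the stronger Schubert positivity under a condition on the flags that
cannot be weakened. The theorem of Paten and Woodruff then extends to all
Kazhdan-Lusztig immanants (Corollary \ref{cor:key}).

Our tools are Watanabe's filtrations by Kra\'skiewicz-Pragacz modules,
recalled in section 1, and a functor on the category $\cO$ modelled on those
of Arakawa and Suzuki \cite{AS} and of Brundan and Kleshchev \cite{BK}.
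Section 2 turns hyperpfaffians into determinants, section 3 collects what is
needed about Kazhdan-Lusztig bases, and section 4 proves positivity. Sections
5 and 6 contain the expansions.

\section{Schubert polynomials}

Write $\x_k=\{x_1,\dots,x_k\}$. The complete and elementary functions
$h_r(\x_k)$, $e_r(\x_k)$ are zero for $r<0$.

\subsection{Two kinds of positivity}

The Schubert polynomials $Y_\alpha$, indexed by their codes $\alpha\in\N^n$,
form a basis of $\Z[\x_n]$ \cite{Mac}. A polynomial is \emph{Schubert
positive} if its coefficients in this basis are nonnegative. It is symmetric
in $x_j,x_{j+1}$ if and only if every code occurring in it satisfies
$\alpha_j\le\alpha_{j+1}$. Weakly increasing codes give the Schur functions of
$\x_n$.

\emph{Key positivity} is defined in the same way from key polynomials, for
which we refer to \cite{ReSh}. Every Schubert polynomial is key positive. The
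operator
$$ \pi_k:\ G\longmapsto
 \bigl(x_kG-x_{k+1}G|_{x_k\leftrightarrow x_{k+1}}\bigr)/(x_k-x_{k+1}) $$
sends key polynomials to key polynomials. By Kohnert's rule, the substitution
$x_1\mapsto0$, $x_{i+1}\mapsto x_i$ sends a key polynomial to a key polynomial
or to $0$.

\subsection{Kra\'skiewicz-Pragacz modules}

Let $\bo_N$ be the Lie algebra of upper triangular matrices acting on
$V=\C^N$, and let $V_k$ be the submodule spanned by the first $k$ basis
vectors. Kra\'skiewicz and Pragacz \cite{KP} constructed, for each
$\alpha\in\N^N$, a $\bo_N$-module with character $Y_\alpha$. Call a finite
dimensional weight $\bo_N$-module \emph{KP-filtered} if it has a filtration
whose successive quotients are modules of this family. Its character is then
Schubert positive, and extensions of KP-filtered modules are KP-filtered.

\begin{proposition}[Watanabe {\cite[sections 2 and 3]{Wa}}]\label{prop:KP}
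Let $W,W'$ be KP-filtered. Then so are the direct summands of $W$, the kernel
of any surjection $W\to W'$, and the modules $W\otimes V_k$ for $k<N$.
\end{proposition}

In particular, if all $g_i<N$, the module
$\bigotimes_i\Lambda^{l_i}V_{g_i}$ is KP-filtered, being a direct summand of
$\bigotimes_iV_{g_i}^{\otimes l_i}$.

\section{Reduction to determinants}

Number the boxes of $\mu$ by $c=1,\dots,m$, row after row. Let $j(c)$ be the
row and $r(c)$ the column of the box $c$. Introduce two matrices of order $m$,
$$ A=\bigl[a_i^{r(c)-1}\bigr]_{i,c}\, ,\qquad
   H=\bigl[h_{u_i-j(c)+1}(\x_{j(c)})\bigr]_{i,c}\, , $$
and put
$$ D_\mu=\det\bigl[A_{ic}\,x_{j(c)}^{u_i}\bigr],\qquad
   \cN_\mu=\det\bigl[A_{ic}H_{ic}\bigr],\qquad
   \delta_\mu=\prod_{s<j}(x_j-x_s)^{\mu_j}\, . $$
Let $\Phi$ be the $\Z[a]$-linear map sending $x^\alpha$ to
$\eta^{(1)}_{\alpha_1}\cdots\eta^{(n)}_{\alpha_n}$.

\begin{proposition}\label{prop:det}
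One has $\Pf_\mu=\Phi(D_\mu)$ and $D_\mu=\delta_\mu\,\cN_\mu$. If
$\mu_j=\mu_{j+1}$, then $\cN_\mu$ is symmetric in $x_j,x_{j+1}$.
\end{proposition}

\proof The first equality is the Laplace expansion of $D_\mu$ along the groups
of columns given by the rows of $\mu$. Newton interpolation gives
\begin{equation}\label{Newton}
 x_j^{u}=\sum_{t=1}^j h_{u-t+1}(\x_t)\prod_{s<t}(x_j-x_s)\qquad(u\ge0).
\end{equation}
If $(j,r)$ is a box of $\mu$, so is $(t,r)$ for $t<j$. Hence the matrix
defining $D_\mu$ is the matrix defining $\cN_\mu$ times a triangular matrix of
determinant $\delta_\mu$. Finally, if $\mu_j=\mu_{j+1}$, exchanging $x_j$ and
$x_{j+1}$ multiplies both $D_\mu$ and $\delta_\mu$ by $(-1)^{\mu_j}$. \QED

Thus $\cN_\mu$ determines $\Pf_\mu$ for all sequences. For two families of
shapes, $\cN_\mu$ is itself a hyperpfaffian or a Pfaffian in complete
functions, up to a simple factor. Let $\xi_1,\dots,\xi_m$ anticommute, and let
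$\xi_I$ be the increasing product of the $\xi_i$, $i\in I$. For $k$ even and
$m=kn$, the hyperpfaffian $\Pf^{[k]}(B_I)$ is the coefficient of
$\xi_1\cdots\xi_m$ in $\bigl(\sum_{|I|=k}B_I\xi_I\bigr)^n/n!$.

\begin{proposition}\label{prop:pf}
For $k$ even and $\mu=[k^n]$,
\begin{equation}\label{hyper}
 \Pf^{[k]}\Bigl(\Delta(a_I)\,h_{u(I)-n+1}(\x_n)\Bigr)
 =(-1)^{\binom n2}\,\Delta(\x_n)^{k-2}\,\cN_\mu\, .
\end{equation}
For $\mu=[2^p,1^{n-p}]$, $p\ge1$, let
$G=\bigl[(a_{i'}-a_i)h_{u_i+u_{i'}-p+1}(\x_p)\bigr]_{i,i'\le m}$ and
$B=\bigl[h_{u_i-j+1}(\x_j)\bigr]_{i\le m,\ p<j\le n}$. Then
\begin{equation}\label{border}
 \Pf\begin{bmatrix}G&B\\-B^{tr}&0\end{bmatrix}
 =(-1)^{\binom p2+\binom{n-p}2}\,\cN_\mu\, .
\end{equation}
\end{proposition}

\proof Suppose that the first $p$ rows of $\mu$ have even length $k$, and put
$$ \Omega=\sum_{|I|=k}\Delta(a_I)h_{u(I)-p+1}(\x_p)\,\xi_I\, ,\qquad
   \Omega_j=\prod_{r=1}^k\Bigl(\sum_ia_i^{r-1}x_j^{u_i}\xi_i\Bigr). $$
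Lagrange interpolation gives
$\Omega=\sum_{j\le p}\Omega_j/\prod_{s\le p,\,s\ne j}(x_j-x_s)$. The
$\Omega_j$ commute and have square zero. With
$\theta_c=\sum_iA_{ic}H_{ic}\xi_i$, we obtain from (\ref{Newton})
$$ \frac{\Omega^p}{p!}
 =(-1)^{\binom p2}\frac{\Omega_1\cdots\Omega_p}{\Delta(\x_p)^2}
 =(-1)^{\binom p2}\Delta(\x_p)^{k-2}\,\theta_1\cdots\theta_{kp}\, . $$
The case $p=n$ is (\ref{hyper}). For (\ref{border}), take $k=2$ and adjoin
anticommuting variables $\zeta_{p+1},\dots,\zeta_n$. The Pfaffian is the top
coefficient of $(\Omega^p/p!)\prod_{j>p}\theta_{p+j}\zeta_j$, and moving the
$\zeta_j$ to the right produces the sign $(-1)^{\binom{n-p}2}$. \QED

\section{Kazhdan-Lusztig bases}

For $w,z\in\mfS_m$, we denote by $P_{w,z}$ the value at $1$ of the
Kazhdan-Lusztig polynomial. It is zero unless $w\le z$ in the Bruhat order.
The longest permutation is $w_0$.

\subsection{Immanants}

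For a matrix $X$ of order $m$, write $X_w=\prod_iX_{i,w(i)}$. Its
\emph{Kazhdan-Lusztig immanants} \cite{RS} are
$$ \Imm_z(X)=\sum_{w}(-1)^{\ell(w)-\ell(z)}P_{w_0w,w_0z}\,X_w\, . $$
The identity permutation gives the determinant. By the inversion formula
\cite[Th.~3.1]{KL}, they are the unique solution of the unitriangular system
\begin{equation}\label{inv}
 X_w=\sum_zP_{w,z}\,\Imm_z(X)\qquad(w\in\mfS_m).
\end{equation}
Let $s=(c,c+1)$. Then
\begin{equation}\label{vanish}
 \Imm_z(X)=0\quad\text{if $sz>z$ and the columns $c,c+1$ of $X$ are equal.}
\end{equation}
Indeed, $sz>z$ implies $P_{w_0sw,w_0z}=P_{w_0w,w_0z}$, so that the terms
indexed by $w$ and $sw$ cancel.

\subsection{Basis $\LK^a_z$}

Let $\mfS_\mu$ be the group permuting the boxes inside the rows of $\mu$, and
$\omega$ its longest element. The right cell $\Gamma_\mu$ of $\omega$ consists
of the permutations having the same insertion tableau as $\omega$. It is
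contained in the set $\cR$ of those $z$ such that $sz<z$ for every simple
transposition $s\in\mfS_\mu$. Put
$$ C_z=\sum_w(-1)^{\ell(z)-\ell(w)}P_{w,z}\,w\, ,\qquad
   \LK^a_z=(-1)^{\ell(\omega)}\sum_w(-1)^{\ell(z)-\ell(w)}P_{w,z}\,A_w\, . $$
Thus $\LK^a_\omega$ is the product of the $\Delta(a_I)$, where $I$ runs over
the rows of $\mu$. Under permutations of the $a_i$, it generates an
irreducible Specht module $\mathcal S$.

We use the following classical facts \cite{KL,GM}. The $C_z$, $z\in\cR$, form
a basis of the right ideal $J=C_\omega\Q[\mfS_m]$. Those with
$z\notin\Gamma_\mu$ span a right ideal $J'$, and $J/J'\simeq\mathcal S$.

\begin{lemma}\label{lem:cell}
The $\LK^a_z$, $z\in\Gamma_\mu$, are the Kazhdan-Lusztig basis of
$\mathcal S$. For $z\in\cR\setminus\Gamma_\mu$, one has $\LK^a_z=0$.
\end{lemma}

\proof The map $w\mapsto A_w$ is a morphism of right modules, and sends $J$
onto $\mathcal S$. Since $J$ is induced from the sign representation of
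$\mfS_\mu$, it contains $\mathcal S$ exactly once, by Young's rule. Hence $J'$
has no constituent $\mathcal S$. It is therefore sent to $0$, and the map
induces an isomorphism $J/J'\to\mathcal S$. \QED

\subsection{Unitriangular matrices}

Let $Z=[Z_{uv}]_{0\le u,v\le K}$ be the generic lower unitriangular matrix,
and let $Z^\iota$ be the matrix with entries $(-1)^{u-v}(Z^{-1})_{uv}$. We
need two properties of the dual canonical basis of the ring of polynomials in
the entries of $Z$.

\begin{itemize}
\item[(U1)] Its elements are exactly the nonzero polynomials
$\Imm_z[Z_{u_i,v_j}]$, where $u,v$ are weakly increasing sequences of the same
arbitrary length. This combines the description of the basis by nilpotent
orbits \cite[sections 2 and 3]{LNT} with Zelevinsky's identification of the
multiplicities as Kazhdan-Lusztig polynomials, in the form given in
\cite{Hen}.
\item[(U2)] It is permuted by the substitution $Z\mapsto Z^\iota$. This
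substitution is dual to the anti-automorphism fixing the Chevalley generators,
which preserves the canonical basis \cite[Th.~14.4.3]{Lu}.
\end{itemize}

\begin{lemma}\label{lem:inverse}
Let $f$ be a function from $\Z$ to the positive integers, with
$f(v+1)-f(v)\in\{0,1\}$ for all $v$. Then
$$ \bigl[h_{u-v}(\x_{f(v)})\bigr]^\iota=\bigl[e_{u-v}(\x_{f(u-1)})\bigr]. $$
\end{lemma}

\proof For $u>v$, the sum
$\sum_t(-1)^{u-t}e_{u-t}(\x_{f(u-1)})\,h_{t-v}(\x_{f(v)})$ is the coefficient
of $y^{u-v}$ in $\prod_{f(v)<s\le f(u-1)}(1-yx_s)$. This product has degree at
most $u-v-1$, so the sum vanishes. \QED

\subsection{Verma modules}

Let $\g=\mathfrak{gl}_m$, with upper triangular Borel subalgebra $\bo$, and
let $\rho=(m-1,\dots,1,0)$. We work in the category $\cO$ with weights in
$\Z^m$. Write $M(\gamma)$ for the Verma module of highest weight
$\gamma-\rho$, and $M(\gamma)^\vee$ for its dual, which has the same class in
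the Grothendieck group. The following facts are standard \cite{Hum}.

\begin{itemize}
\item[(O1)] The category is the direct sum of its parts with given generalized
central character. The modules $M(\gamma)$, $M(\gamma')$ have the same central
character if and only if $\gamma'$ is a permutation of $\gamma$.
\item[(O2)] If $\gamma$ is weakly decreasing, $M(\gamma)$ is projective.
Tensoring with a finite dimensional module preserves projectivity.
\item[(O3)] Every module has a finite injective resolution, and injective
modules are filtered by dual Verma modules.
\item[(O4)] On finite dimensional weight $\bo$-modules $R$, the functor
$\Ind R=U(\g)\otimes_{U(\bo)}R$ is exact, and commutes with tensoring by
finite dimensional $\g$-modules. The module $\Ind R$ is filtered by the
$M(\gamma)$, where $\gamma-\rho$ runs over the weights of $R$. Moreover
$\Hom_\g(\Ind R,M(\gamma)^\vee)\simeq(R_{\gamma-\rho})^*$, naturally in $R$.
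\item[(O5)] Let $\gamma$ be weakly decreasing, and
$\gamma^w=(\gamma_{w(1)},\dots,\gamma_{w(m)})$. There are modules $L_z$ in
$\cO$, possibly zero, such that
$[M(\gamma^w)]=\sum_zP_{w,z}[L_z]$ for all $w$.
\end{itemize}

For strictly decreasing $\gamma$, (O5) is the Kazhdan-Lusztig conjecture,
proved by Beilinson-Bernstein and Brylinski-Kashiwara, with $L_z$ the simple
quotient of $M(\gamma^z)$. The general case follows by applying the exact
translation functor which sends $M((\gamma+\rho)^w)$ to $M(\gamma^w)$.

\section{Flagged immanants}

We begin with elementary functions, for which the resolutions (O3) go in the
direction required by Proposition \ref{prop:KP}. Fix integers
$u_1\le\dots\le u_m$ and positive integers $g_i$ such that
\begin{equation}\label{condg}
 0\le g_{i+1}-g_i\le u_{i+1}-u_i\qquad(1\le i<m).
\end{equation}
Choose $N>g_m$. Let $U$ be the natural $\g$-module, with basis
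$\epsilon_1,\dots,\epsilon_m$. Since the $g_i$ are weakly increasing, the
subspace $\bigoplus_iV_{g_i}^\perp\otimes\epsilon_i$ of $V^*\otimes U$ is
stable under $\bo_N\times\bo$. The quotient is
$Q=\bigoplus_iV_{g_i}^*\otimes\epsilon_i$. Put
$$ \mathcal P=\Ind\bigl(\Lambda Q\otimes\C_{-u-\rho}\bigr), $$
where $\Lambda Q$ is the whole exterior algebra. This is an object of $\cO$
with a commuting action of $\bo_N$.

\begin{lemma}\label{lem:proj}
The module $\mathcal P$ is projective in $\cO$.
\end{lemma}

\proof Let $U_t$ be the span of the $\epsilon_i$ such that $g_i<t$. As a
$\bo$-module, $Q=\bigoplus_{t=1}^NU/U_t$. Define
$$ R_t=\bigotimes_{s=t}^N\Lambda(U/U_s),\qquad
   \mathcal P_t=\Ind\bigl(R_t\otimes\C_{-u-\rho}\bigr). $$
Then $\mathcal P_1=\mathcal P$, and $\mathcal P_{N+1}=M(-u)$ is projective by
(O2). By (O4), the surjection $\Lambda U\to\Lambda(U/U_t)$ induces an exact
sequence
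$$ 0\longrightarrow \mathcal K\longrightarrow\Lambda U\otimes\mathcal P_{t+1}
   \longrightarrow\mathcal P_t\longrightarrow0\, . $$
By (O2) and descending induction on $t$, it suffices to show that it splits.

Let $p=\dim U_t$, so that $U_t$ is spanned by $\epsilon_1,\dots,\epsilon_p$.
If $p=0$, then $\mathcal K=0$. Otherwise, let $\sigma(\gamma)$ be the sum of
the $p$ largest components of $\gamma$. By (O1), it depends only on the
central character of $M(\gamma)$.

The Verma factors of $\mathcal P_t$ are the $M(\beta-u)$, with $\beta$ a
weight of $R_t$. Such a weight has $\beta_i=0$ for $i\le p$, and
$\beta_i\le g_i-t+1$ for $i>p$. Since $g_p\le t-1$, condition (\ref{condg})
gives
$$ \beta_i-u_i\le g_i-g_p-u_i\le-u_p\qquad(i>p). $$
Hence $\sigma(\beta-u)=-(u_1+\dots+u_p)$.

The Verma factors of $\mathcal K$ are of the form $M(\beta-u)$ with
$\beta\in\N^m$ and $\beta_1+\dots+\beta_p>0$. For these,
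$\sigma(\beta-u)>-(u_1+\dots+u_p)$. Thus $\mathcal K$ and $\mathcal P_t$ have
no central character in common, and the sequence splits. \QED

\begin{theorem}\label{th:e}
Assume (\ref{condg}). For every $L$ in $\cO$, the $\bo_N$-module
$F(L)=\Hom_\g(\mathcal P,L)$ is KP-filtered. For all integers
$v_1\le\dots\le v_m$, every Kazhdan-Lusztig immanant of
$X=\bigl[e_{u_i-v_j}(\x_{g_i})\bigr]$ is the character of such a module, and
is therefore Schubert positive.
\end{theorem}

\proof By Lemma \ref{lem:proj}, $F$ is an exact functor to finite dimensional
weight $\bo_N$-modules. By (O4),
\begin{equation}\label{costandard}
 F\bigl(M(\gamma)^\vee\bigr)\simeq\bigl((\Lambda Q)_{\gamma+u}\bigr)^*
 \simeq\bigotimes_{i=1}^m\Lambda^{u_i+\gamma_i}V_{g_i}\, ,
\end{equation}
which is KP-filtered. By (O3), $F$ therefore sends injective modules to
KP-filtered modules.

Take an injective resolution $0\to L\to I^0\to\dots\to I^l\to0$, and let $L^k$
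be the kernel of the differential on $I^k$. Then $L^l=I^l$, $L^0=L$, and the
sequences
$$ 0\longrightarrow F(L^k)\longrightarrow F(I^k)\longrightarrow F(L^{k+1})
   \longrightarrow0 $$
are exact. By Proposition \ref{prop:KP} and descending induction on $k$, each
$F(L^k)$ is KP-filtered. This proves the first assertion.

Now take $\gamma=-v$ in (O5). By (\ref{costandard}), the character of
$F(M(\gamma^w)^\vee)$ is $\prod_ie_{u_i-v_{w(i)}}(\x_{g_i})=X_w$. Exactness
gives $X_w=\sum_zP_{w,z}\,\ch F(L_z)$, and comparison with (\ref{inv}) shows
that $\Imm_z(X)=\ch F(L_z)$. \QED

When the $u_i=g_i$ are pairwise distinct, the $X_w$ are standard elementary
monomials. This is the setting of universal Schubert polynomials, which Fei
\cite{Fei} studies in connection with geometric bases, and we claim no
priority in that case. Hyperpfaffians lead to repeated alphabets, and to
complete functions, to which we now pass.

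\begin{theorem}\label{th:h}
Let $v_1\le\dots\le v_m$ be integers and $f_1,\dots,f_m$ positive integers.
Suppose that
\begin{equation}\label{condf}
 0\le f_{j+1}-f_j\le v_{j+1}-v_j\qquad(1\le j<m).
\end{equation}
Then, for all integers $u_1\le\dots\le u_m$, every Kazhdan-Lusztig immanant of
$\bigl[h_{u_i-v_j}(\x_{f_j})\bigr]$ is Schubert positive.

Conversely, if (\ref{condf}) fails for some $j$, then for suitable $u_1<u_2$
the determinant of order $2$ on the columns $j,j+1$ is not Schubert positive.
\end{theorem}

\proof After a common shift, all the $u_i$ and $v_j$ lie in some interval
$\{0,\dots,K\}$. By (\ref{condf}), there is a function $f$ as in Lemma
\ref{lem:inverse} with $f(v_j)=f_j$. By (U1), a nonzero immanant of our matrix
is the value of a dual canonical basis element at
$Z=[h_{u-v}(\x_{f(v)})]$. By (U2), it is also the value of a dual canonical
basis element at $Z^\iota$.

By (U1) again and Lemma \ref{lem:inverse}, it is thus a Kazhdan-Lusztig
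immanant of a matrix $\bigl[e_{u'_i-v'_j}(\x_{g_i})\bigr]$, possibly of
another order, with $u',v'$ weakly increasing and $g_i=f(u'_i-1)$. Since $f$
increases by steps $0$ or $1$, the pair $(u',g)$ satisfies (\ref{condg}), and
Theorem \ref{th:e} applies.

For the converse, put $d=v_{j+1}-v_j$, $k=f_j$, $k'=f_{j+1}$, and take
$u_1=v_{j+1}$, $u_2=v_{j+1}+1$. The determinant is
$$ h_d(\x_k)\,h_1(\x_{k'})-h_{d+1}(\x_k)\, . $$
Both $h_d(\x_k)$ and $h_{d+1}(\x_k)$ are Schubert polynomials, and their
permutations differ by the transposition of the positions $k$ and $k+d+1$. By
Monk's formula \cite{Mac}, the second occurs in the product only if
$k\le k'\le k+d$. Otherwise its coefficient in the determinant is $-1$. \QED

When the $v_j$ are distinct, the upper bound in (\ref{condf}) can be dropped
at the price of replacing Schubert polynomials by key polynomials. Paten and
Woodruff attach the flags to the other index; transposing the matrix and
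changing the signs of the indices gives their convention.

\begin{corollary}\label{cor:key}
Let $u_1\le\dots\le u_m$, $v_1<\dots<v_m$ and $1\le f_1\le\dots\le f_m$. Then
every Kazhdan-Lusztig immanant of $\bigl[h_{u_i-v_j}(\x_{f_j})\bigr]$ is key
positive.
\end{corollary}

\proof The flags $1,2,\dots,m$ satisfy (\ref{condf}), and so give key positive
immanants. For $j=m,m-1,\dots,1$ in turn, raise the flag of column $j$ from
$j$ to $f_j+m$, one unit at a time. When it passes from $k$ to $k+1$, the
earlier columns do not involve $x_k,x_{k+1}$, and the later ones are symmetric
in these variables. Since $\pi_kh_r(\x_k)=h_r(\x_{k+1})$, this step applies
$\pi_k$ to each immanant, and preserves key positivity. To finish, put
$x_1=\dots=x_m=0$ and rename the remaining variables. \QED

\section{Hankel hyperpfaffians in Kazhdan-Lusztig bases}

Return to the partition $\mu$, the exponents $u$ and the matrix $H$ of
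section 2. For $z\in\Gamma_\mu$, put $\KL^Y_z=\Imm_z(H)$.

\begin{theorem}\label{th:main}
For every partition $\mu$ and all $0\le u_1\le\dots\le u_m$,
\begin{equation}\label{main}
 \cN_\mu=\sum_{z\in\Gamma_\mu}(-1)^{\ell(z)-\ell(\omega)}\,
   \LK^a_z\;\KL^Y_z\, ,
\end{equation}
and consequently
$$ \Pf_\mu=\sum_{z\in\Gamma_\mu}(-1)^{\ell(z)-\ell(\omega)}\,
   \LK^a_z\;\Phi\bigl(\delta_\mu\,\KL^Y_z\bigr). $$
Each $\KL^Y_z$ is a sum, with nonnegative integer coefficients, of Schubert
polynomials $Y_\alpha$, $\alpha\in\N^n$, such that $\alpha_j\le\alpha_{j+1}$
whenever $\mu_j=\mu_{j+1}$.
\end{theorem}

\proof Expand the determinant and apply (\ref{inv}) to $H$:
$$ \cN_\mu=\sum_w(-1)^{\ell(w)}A_wH_w
 =\sum_{z\in\mfS_m}(-1)^{\ell(z)-\ell(\omega)}\,\LK^a_z\,\Imm_z(H)\, . $$
Boxes in the same row of $\mu$ give equal columns of $H$. Hence the terms with
$z\notin\cR$ vanish by (\ref{vanish}). Those with $z\in\cR\setminus\Gamma_\mu$
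vanish by Lemma \ref{lem:cell}. This proves (\ref{main}), and Proposition
\ref{prop:det} gives the formula for $\Pf_\mu$.

The matrix $H$ is that of Theorem \ref{th:h} with $v_c=j(c)-1$ and $f_c=j(c)$,
which satisfy (\ref{condf}). So $\KL^Y_z$ is Schubert positive. The $\LK^a_z$,
$z\in\Gamma_\mu$, being linearly independent, each $\KL^Y_z$ has the
symmetries of $\cN_\mu$. Proposition \ref{prop:det} then gives the restriction
on the codes. \QED

Together with Proposition \ref{prop:pf}, this expands the hyperpfaffians
(\ref{hyper}) of all even orders and the bordered Pfaffians (\ref{border}).

Take in particular $\mu=[2^n]$ and $u_i=i-1$. The $\LK^a_z$ are then, up to
the sign $(-1)^n$, the products attached to link patterns in
\cite[section 3.5]{La}, and the $Y_\alpha$ are Schur functions. Formulas
(\ref{hyper}) and (\ref{main}) give Lascoux's theorem multiplied by
$x_1\cdots x_n$, the indices of our complete functions being larger than his
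by one.

For example, let $\mu=[2,2,1]$ and $u=(0,1,2,3,4)$. The cell $\Gamma_\mu$
consists of $21435$, $24135$, $21453$, $24153$, $24513$. Writing
$a_{ji}=a_j-a_i$, one finds, in this order,
\begin{multline*}
 \cN_{221}=a_{21}a_{43}\,Y_{132}-a_{41}a_{32}\,Y_{222}
  -a_{21}a_{54}\,Y_{141}\\
  +a_{32}a_{54}\,(Y_{231}+Y_{240})-a_{52}a_{43}\,Y_{330}\, .
\end{multline*}
The fourth coefficient is the difference $(x_1+x_2+x_3)Y_{230}-Y_{330}$, whose
positivity is seen here from Monk's formula.

\section{Products of discriminants}

Take $u_i=i-1$ and $a_i=q^{i-1}$. Then $D_\mu$ is the Vandermonde determinant
of the letters $y_c=q^{r(c)-1}x_{j(c)}$. The pairs of boxes lying in the same
column of $\mu$ contribute $q^{\kappa}\delta_\mu$, where
$\kappa=\sum_c(r(c)-1)(j(c)-1)$. Proposition \ref{prop:det} and Theorem
\ref{th:main} therefore give the following expansion.

\begin{corollary}
For every partition $\mu$, with $u_i=i-1$ and $a_i=q^{i-1}$,
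$$ q^{\kappa}\prod_{c<c',\ r(c)\ne r(c')}(y_{c'}-y_c)
 =\sum_{z\in\Gamma_\mu}(-1)^{\ell(z)-\ell(\omega)}\,\LK^a_z\;\KL^Y_z\, . $$
\end{corollary}

Let $\mathcal D(\x,q)=\prod_{i<j\le n}(x_i-qx_j)(x_j-qx_i)$ be the
$q$-discriminant. For $\mu=[k^n]$, the left-hand side is, up to a sign and a
power of $q$,
$$ \prod_{d=1}^{k-1}\Bigl((1-q^d)^n\,x_1\cdots x_n\,
   \mathcal D(\x,q^d)\Bigr)^{k-d}, $$
and $k=2$ is the case treated in \cite{La}. For $\mu=[2,2,1]$, with
$[3]=1+q+q^2$, division by $q(q-1)^2$ gives
\begin{multline*}
 x_1x_2(qx_2-x_1)(x_2-qx_1)(x_3-qx_1)(x_3-qx_2)\\
 =q\,Y_{132}-[3]\,Y_{222}-q^2\,Y_{141}
  +q^3(Y_{231}+Y_{240})-q^2[3]\,Y_{330}\, .
\end{multline*}

\section{Remark about counting rules}

Our proof identifies the coefficient of $Y_\alpha$ in $\KL^Y_z$ with the
multiplicity of a Kra\'skiewicz-Pragacz module in a filtration of some $F(L)$.
It does not produce a set of tableaux counted by this number. Lascoux asked
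for an explicit Schur expansion in the case $\mu=[2^n]$. There the $\KL^Y_z$
are Temperley-Lieb immanants, and the rule of \cite{NP} provides one. We do
not know such a rule for a general shape.

\begin{thebibliography}{99}

\bibitem{AS} T. Arakawa, T. Suzuki, \emph{Duality between
$\mathfrak{sl}_n(\C)$ and the degenerate affine Hecke algebra}, J. Algebra
{\bf 209} (1998), 288--304.

\bibitem{Brown} F. Brown, \emph{Multivariable Vandermonde determinants,
amalgams of matrices and Specht modules}, arXiv:2604.20390.

\bibitem{BK} J. Brundan, A. Kleshchev, \emph{Representations of shifted
Yangians and finite $W$-algebras}, Mem. Amer. Math. Soc. {\bf 196} (2008).

\bibitem{Fei} J. Fei, \emph{Cluster geometry of universal Schubert polynomials
I: geometric bases and cluster monomials}, arXiv:2608.29125.

\bibitem{FLL} C. Fraser, T. Lam, I. Le, \emph{From dimers to webs},
arXiv:1705.09424.

\bibitem{GM} A. Garsia, T. McLarnan, \emph{Relations between Young's natural
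and the Kazhdan-Lusztig representations of $S_n$}, Adv. Math. {\bf 69} (1988),
32--92.

\bibitem{Hai} M. Haiman, \emph{Hecke algebra characters and immanant
conjectures}, J. Amer. Math. Soc. {\bf 6} (1993), 569--595.

\bibitem{Hen} A. Henderson, \emph{Nilpotent orbits of linear and cyclic
quivers and Kazhdan-Lusztig polynomials of type A}, Represent. Theory {\bf 11}
(2007), 95--121.

\bibitem{Hum} J. Humphreys, \emph{Representations of semisimple Lie algebras
in the BGG category $\cO$}, Amer. Math. Soc., 2008.

\bibitem{IZ} M. Ishikawa, J. Zeng, \emph{Minor summation formulas for
hyperpfaffians and Selberg integrals}, arXiv:2008.09776.

\bibitem{KL} D. Kazhdan, G. Lusztig, \emph{Representations of Coxeter groups
and Hecke algebras}, Invent. Math. {\bf 53} (1979), 165--184.

\bibitem{KP} W. Kra\'skiewicz, P. Pragacz, \emph{Schubert functors and
Schubert polynomials}, European J. Combin. {\bf 25} (2004), 1327--1344.

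\bibitem{LaPf} A. Lascoux, \emph{Pfaffians and representations of the
symmetric group}, arXiv:math/0610510.

\bibitem{La} A. Lascoux, \emph{Hankel Pfaffians, discriminants and
Kazhdan-Lusztig bases}, arXiv:1103.4971.

\bibitem{LNT} B. Leclerc, M. Nazarov, J.-Y. Thibon, \emph{Induced
representations of affine Hecke algebras and canonical bases of quantum
groups}, arXiv:math/0011074.

\bibitem{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser,
1993.

\bibitem{Mac} I.G. Macdonald, \emph{Notes on Schubert polynomials}, LACIM,
Montr\'eal, 1991.

\bibitem{NP} S. Nguyen, P. Pylyavskyy, \emph{Temperley-Lieb crystals},
arXiv:2402.18716.

\bibitem{PW} R. Paten, D. Woodruff, \emph{Temperley-Lieb immanants, key
positivity, and Demazure crystals}, arXiv:2602.09365.

\bibitem{ReSh} V. Reiner, M. Shimozono, \emph{Key polynomials and a flagged
Littlewood-Richardson rule}, J. Combin. Theory Ser. A {\bf 70} (1995),
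107--143.

\bibitem{RS} B. Rhoades, M. Skandera, \emph{Kazhdan-Lusztig immanants and
products of matrix minors}, J. Algebra {\bf 304} (2006), 793--811.

\bibitem{Wa} M. Watanabe, \emph{Tensor product of Kra\'skiewicz and Pragacz's
modules}, arXiv:1410.7981.

\end{thebibliography}

\end{document}
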